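\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand\MM{{\mathcal M}}

\title[Convergence of maximal Gromov hyperbolic spaces]{A short proof of
Gromov--Hausdorff continuity for maximal Gromov hyperbolic spaces and their boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biswas and Pal Choudhury proved that almost-isometric convergence of antipodal
spaces implies Gromov--Hausdorff convergence of their Moebius spaces. We give a
short elementary proof, with an explicit estimate. Once the Gromov product is
truncated at height $R$, the ball of radius $R$ in a Moebius space becomes the
fixed point set of an order-reversing map, and two such sets are easy to compare.

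\medskip

We also give a short proof of their converse for equicontinuous boundaries, and
we show that for maximal spaces the converse needs no hypothesis on the boundaries.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Many rigidity problems ask how much of a negatively curved space can be recovered
from the cross-ratio on its boundary. Biswas \cite{Bis24} found a class of spaces
which can be recovered completely. To each \emph{antipodal space} $Z$ he attached
a metric space $\MM(Z)$ with boundary $Z$, called its \emph{Moebius space}. The
spaces obtained in this way are the \emph{maximal Gromov product spaces}, and those
with quasi-metric boundary are the \emph{maximal Gromov hyperbolic spaces}.
Definitions are recalled in Section~\ref{prelim}.

\medskip

Biswas and Pal Choudhury \cite{BP25} asked whether the passage between $Z$ and
$\MM(Z)$ respects limits. Their main theorem says that $\MM(Z)$ depends
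continuously on $Z$.

\begin{theorem}[{\cite[Theorem 1.1]{BP25}}]\label{forward}
If antipodal spaces $(Z_n,\rho_n)$ converge almost isometrically to an antipodal
space $(Z,\rho)$, then $(\MM(Z_n),\rho_n)\to(\MM(Z),\rho)$ in the pointed
Gromov--Hausdorff sense.

Consequently, if $(X_n,o_n)$ and $(X,o)$ are maximal Gromov product spaces and
$(\partial X_n,\rho_{o_n})\to(\partial X,\rho_o)$ almost isometrically, then
$(X_n,o_n)\to(X,o)$ in the pointed Gromov--Hausdorff sense.
\end{theorem}

The proof in \cite{BP25} pulls a function back from $Z$ to $Z_n$, smooths it with
a partition of unity, runs an ODE on $C(Z_n)$ (the antipodal flow of \cite{Bis24})
to infinite time, and retracts the limit onto a ball. The errors are controlled by
equicontinuity and discrepancy estimates. A second construction then shows that
the resulting map has almost dense image.

\medskip

The purpose of this note is to give a proof which needs none of these steps. We
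truncate the Gromov product on $Z$ at height $R$. The ball of radius $R$ in $\MM(Z)$
is then the set of solutions of a single equation $u=u^*$, and every solution is
automatically continuous and bounded by $R$. So there is nothing to smooth or to
retract. Solutions are produced by a monotone sequence, and the comparison of two
balls is symmetric, so density needs no separate argument. The proof also gives a
rate: a correspondence of distortion $\epsilon$ between two antipodal spaces induces
one of distortion at most $6e^R\epsilon$ between the balls of radius $R$.

\medskip

The rest of the note concerns the converse, and is not needed for
Theorem~\ref{forward}. We first give a short proof of the following result.

\begin{theorem}[{\cite[Theorem 1.3]{BP25}}]\label{backward}
Let $(X_n,o_n)\to(X,o)$ be a Gromov--Hausdorff convergent sequence of Gromov product
spaces, with $X$ a Gromov product space. If the family $(\partial X_n,\rho_{o_n})$
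is equicontinuous, then it converges almost isometrically to $(\partial X,\rho_o)$.
\end{theorem}

For maximal spaces, \cite[Theorem 1.6]{BP25} replaces equicontinuity by the
assumption that $\partial X$ is finite. The description of balls used for
Theorem~\ref{forward} shows that neither assumption is needed.

\begin{theorem}\label{maximal}
Let $(X_n,o_n)$ be maximal Gromov product spaces which converge in the pointed
Gromov--Hausdorff sense to a Gromov product space $(X,o)$. Then
$(\partial X_n,\rho_{o_n})\to(\partial X,\rho_o)$ almost isometrically.
\end{theorem}

Combining this with Theorem~\ref{forward} gives:

\begin{coro}
For maximal Gromov product spaces $(X_n,o_n)$ and $(X,o)$, pointed Gromov--Hausdorff
convergence $(X_n,o_n)\to(X,o)$ is equivalent to almost-isometric convergence
$(\partial X_n,\rho_{o_n})\to(\partial X,\rho_o)$.
\end{coro}

We close with the sources of the method, which lie in the theory of injective
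hulls, or tight spans \cite{Isb64,Dre84}. The averaging in Lemma~\ref{dominate} is
due to Dress; we follow Lang's account \cite[Proposition 3.1]{Lan13}. The closest
precedent for Proposition~\ref{transfer} is the stability theorem of Lang, Pav\'on
and Z\"ust for tight spans of metric spaces, and our two-sided estimate parallels the
one in the proof of \cite[Proposition 2.1]{LPZ13}. Their theorem assumes the triangle
inequality, which is not available here. Tight spans without the triangle inequality
are studied in \cite{Hir06,BHMS25}. Moebius spaces were identified with injective
hulls in \cite{Bis24}, and for finite $Z$ large balls were identified with the
injective hulls of their spheres in \cite{BP24}. Our contribution to
Theorem~\ref{forward} is the truncation in Lemma~\ref{ball}, which makes these
elementary arguments apply to every ball of every Moebius space. The use of
bi-infinite geodesics in Lemma~\ref{general} is taken from \cite[Section 5]{BP25}.
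No result of \cite{BP25} or of tight span theory is assumed below.

\section{Preliminaries and definitions}\label{prelim}

\subsection{Antipodal spaces and Moebius spaces}
Let $Z$ be a compact metrizable space with at least four points. An \emph{antipodal
function} on $Z$ is a continuous symmetric function $\rho\colon Z\times Z\to[0,1]$
which vanishes exactly on the diagonal, and for which every $\xi$ has an
\emph{antipode}, that is, a point $\eta$ with $\rho(\xi,\eta)=1$. The pair $(Z,\rho)$
is an \emph{antipodal space}. We write $(\xi|\eta)=-\log\rho(\xi,\eta)\in[0,\infty]$.

The \emph{Moebius space} $\MM(Z)$ consists of the antipodal functions on $Z$ with
the same cross-ratios as $\rho$. These are the antipodal functions of the form
$e^{(u(\xi)+u(\eta))/2}\rho(\xi,\eta)$ with $u\in C(Z)$, and $u$ is unique
\cite[Lemma 2.2]{Bis24}. The metric is by definition the supremum distance between
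the functions $u$. Thus $\MM(Z)$ is the set of $u\in C(Z)$ such that
\begin{enumerate}
\item[(M1)] $u(\xi)+u(\eta)\le 2(\xi|\eta)$ for all $\xi,\eta\in Z$;
\item[(M2)] for every $\xi$ there is an $\eta$ for which equality holds in (M1).
\end{enumerate}
The base point $\rho$ corresponds to $u=0$. We write
$B_R(Z)=\{u\in\MM(Z):\|u\|_\infty\le R\}$.

\subsection{Gromov product spaces}
In a metric space put $(x|y)_o=\frac12\big(d(o,x)+d(o,y)-d(x,y)\big)$. Let $X$ be a
proper geodesic space in which every geodesic segment extends to a bi-infinite
geodesic. It is a \emph{Gromov product space} if it has a metrizable compactification
$\hat X=X\sqcup\partial X$ such that each $(\cdot|\cdot)_o$ extends continuously to
$\hat X\times\hat X\to[0,\infty]$, with value $\infty$ exactly on the diagonal of
$\partial X$. The function $\rho_o=e^{-(\cdot|\cdot)_o}$ makes $\partial X$ an
antipodal space.

We use maximality only through the following characterization
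\cite[Theorem 1.7]{Bis24}: \emph{$X$ is maximal if and only if $x\mapsto\rho_x$ is
an isometry of $X$ onto $\MM(\partial X)$.}

\subsection{Convergence and correspondences}
Let $(A,\rho)$ and $(A',\rho')$ be metric spaces or antipodal spaces. A map
$f\colon A\to A'$ is an \emph{$\epsilon$-isometry} if
$\sup_{a,b}|\rho'(f(a),f(b))-\rho(a,b)|<\epsilon$ and every $a'\in A'$ satisfies
$\rho'(f(a),a')<\epsilon$ for some $a\in A$. We use the two notions of convergence
of \cite{BP25}.
\begin{itemize}
\item Antipodal spaces $Z_n$ converge to $Z$ \emph{almost isometrically} if there are
$\epsilon_n$-isometries $Z_n\to Z$ and $Z\to Z_n$ with $\epsilon_n\to0$.
\item Pointed metric spaces $(X_n,o_n)$ converge to $(X,o)$ in the
\emph{Gromov--Hausdorff sense} if, for all $R,\epsilon>0$ and all large $n$, there is
an $\epsilon$-isometry from the closed $R$-ball about $o_n$ to the closed $R$-ball
about $o$ which sends $o_n$ to $o$.
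\end{itemize}

The next two definitions make sense for any sets carrying bounded symmetric
functions. A \emph{correspondence} between $A$ and $A'$ is a relation $\sim$ in which
every point of either set has a partner in the other. Its \emph{distortion} is the
supremum of $|\rho(a,b)-\rho'(a',b')|$ over $a\sim a'$, $b\sim b'$. The
\emph{modulus} of $(A,\rho)$ is
\[
\omega_A(t)=\sup\big\{|\rho(a_1,b_1)-\rho(a_2,b_2)| :
\rho(a_1,a_2)\le t,\ \rho(b_1,b_2)\le t\big\}.
\]
If $A$ is compact and metrizable, and $\rho$ is continuous and positive off the
diagonal, then $\omega_A(t)\to0$ as $t\to0$. Otherwise a convergent sequence of
quadruples would have a limit with $a_1=a_2$, $b_1=b_2$ and
$\rho(a_1,b_1)\ne\rho(a_2,b_2)$. A family of antipodal spaces $Z_n$ is
\emph{equicontinuous} if $\sup_n\omega_{Z_n}(t)\to0$ as $t\to0$.

\begin{lemma}\label{corr}
\begin{enumerate}
\item Given a correspondence of distortion less than $\epsilon$ between metric or
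antipodal spaces, any map sending each point to one of its partners is an
$\epsilon$-isometry.
\item Antipodal spaces $Z_n$ converge almost isometrically to $(Z,\rho)$ if and only
if there are correspondences between $Z_n$ and $Z$ whose distortions tend to $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the map $f$ has distortion less than $\epsilon$, and $a\sim a'$ implies
$\rho'(f(a),a')<\rho(a,a)+\epsilon=\epsilon$. This also gives the ``if'' part of (2).
Conversely, given an $\epsilon_n$-isometry $f_n\colon Z_n\to Z$, put $\xi\sim\xi'$
when $\rho(f_n(\xi),\xi')<\epsilon_n$. This is a correspondence of distortion at most
$\epsilon_n+\omega_Z(\epsilon_n)$.
\end{proof}

\section{Proof of Theorem \ref{forward}}\label{mainproof}

Fix $R>0$. On an antipodal space $(Z,\rho)$ consider the truncated Gromov product
\[
c(\xi,\eta)=2\min\{(\xi|\eta),R\}=-2\log\max\{\rho(\xi,\eta),e^{-R}\}.
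\]
It is continuous and symmetric, with values in $[0,2R]$. For a bounded function
$u\colon Z\to\mathbb R$, not assumed continuous, put
\[
u^*(\xi)=\inf_{\eta\in Z}\big(c(\xi,\eta)-u(\eta)\big).
\]
The map $u\mapsto u^*$ reverses order. Call $u$ \emph{admissible} if $u\le u^*$, that
is, if $u(\xi)+u(\eta)\le c(\xi,\eta)$ for all $\xi,\eta$. Taking $\eta=\xi$ shows
that admissible functions satisfy $u\le R$.

\begin{lemma}\label{ball}
A bounded function $u$ belongs to $B_R(Z)$ if and only if $u=u^*$.
\end{lemma}

\begin{proof}
Let $u\in B_R(Z)$. Then $u\le u^*$ by (M1) and the bound $u\le R$. Since
$c(\xi,\eta)\le2(\xi|\eta)$, (M2) gives $u\ge u^*$.

Conversely, let $u=u^*$. Then $u$ is admissible, so (M1) holds and $u\le R$. Hence
also $u=u^*\ge-R$. The function $u$ is continuous, because
$|u^*(\xi)-u^*(\xi')|\le\max_\eta|c(\xi,\eta)-c(\xi',\eta)|$. So for each $\xi$ the
infimum is attained: $u(\xi)+u(\eta)=c(\xi,\eta)$ for some $\eta$. If
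$(\xi|\eta)\le R$, this is (M2). Otherwise $u(\xi)+u(\eta)=2R$, so $u(\xi)=R$. An
antipode $\zeta$ of $\xi$ then satisfies $u(\xi)+u(\zeta)\ge0=2(\xi|\zeta)$, and (M2)
holds again.
\end{proof}

\begin{lemma}\label{dominate}
For every admissible $u$ there is $v\in B_R(Z)$ with $v\ge u$.
\end{lemma}

\begin{proof}
Adding the inequalities $u(\xi)+u^*(\eta)\le c(\xi,\eta)$ and
$u^*(\xi)+u(\eta)\le c(\xi,\eta)$ shows that $\frac12(u+u^*)$ is admissible. So
$u_0=u$, $u_{k+1}=\frac12(u_k+u_k^*)$ is an increasing sequence of admissible
functions. It is bounded above by $R$, and its pointwise limit $v$ is admissible.
Since $v\ge u_k$,
\[
v\le v^*\le u_k^*=2u_{k+1}-u_k\longrightarrow v .
\]
Thus $v=v^*$, and Lemma~\ref{ball} applies.
\end{proof}

\begin{prop}\label{transfer}
Let $\sim$ be a correspondence of distortion at most $\epsilon$ between antipodal
spaces $Z$ and $Z'$, and put $\delta=e^R\epsilon$. For every $u\in B_R(Z)$ there is
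$v\in B_R(Z')$ such that
\begin{equation}\label{match}
|u(\xi)-v(\xi')|\le3\delta\qquad\text{whenever }\xi\sim\xi'.
\end{equation}
\end{prop}

\begin{proof}
Let $c'$ be the truncated Gromov product of $Z'$. The function
$s\mapsto\log\max\{s,e^{-R}\}$ is $e^R$-Lipschitz, so
$|c(\xi,\eta)-c'(\xi',\eta')|\le2\delta$ whenever $\xi\sim\xi'$ and $\eta\sim\eta'$.
Therefore the function $\xi'\mapsto\sup\{u(\xi):\xi\sim\xi'\}-\delta$ is admissible
on $Z'$. By Lemma~\ref{dominate} it lies below some $v\in B_R(Z')$.

Let $\xi\sim\xi'$. By construction $v(\xi')\ge u(\xi)-\delta$. For any $\eta\in Z$,
with partner $\eta'$, the same bound at $\eta'$ gives
\[
v(\xi')\le c'(\xi',\eta')-v(\eta')\le c(\xi,\eta)-u(\eta)+3\delta .
\]
Taking the infimum over $\eta$ yields $v(\xi')\le u^*(\xi)+3\delta=u(\xi)+3\delta$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{forward}]
By Lemma~\ref{corr}(2) there are correspondences between $Z_n$ and $Z$ of distortion
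$\epsilon_n\to0$. Relate $u\in B_R(Z_n)$ to $v\in B_R(Z)$ when \eqref{match} holds
with $\delta=e^R\epsilon_n$. Proposition~\ref{transfer}, applied in both directions,
says that this is a correspondence between the two balls, and it relates $0$ to $0$.
Every point of $Z_n$ and of $Z$ has a partner, so related pairs $(u_1,v_1)$ and
$(u_2,v_2)$ satisfy
\[
\big|\,\|u_1-u_2\|_\infty-\|v_1-v_2\|_\infty\big|\le6e^R\epsilon_n .
\]
Given $\epsilon>0$, Lemma~\ref{corr}(1) now provides, for all large $n$, an
$\epsilon$-isometry $B_R(Z_n)\to B_R(Z)$ sending $0$ to $0$. As $R$ was arbitrary,
this proves the first assertion. The second follows because a maximal space $(X,o)$
is isometric to $(\MM(\partial X),\rho_o)$.
\end{proof}

\section{Proof of Theorem \ref{backward}}\label{converse}

We compare each boundary with a large sphere, and then compare the spheres with each
other. Let $(X,o)$ be a Gromov product space. Write $|x|=d(o,x)$,
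$(\cdot|\cdot)=(\cdot|\cdot)_o$, and $\rho=e^{-(\cdot|\cdot)}$ on all of
$\hat X\times\hat X$. Since $(x|x)=|x|$, a sequence in $X$ which converges in $\hat X$
has its limit in $\partial X$ exactly when its distance from $o$ tends to infinity.

Fix $R>0$ and put $t=e^{-R/2}$. The sphere $S=\{x\in X:|x|=R\}$ is always equipped
with the function $\rho$, so that
\begin{equation}\label{sphere}
\rho(x,y)=e^{d(x,y)/2-R}\qquad(x,y\in S).
\end{equation}
For $x\in S$ and $\xi\in\partial X$, write $x\prec\xi$ if $(x|\xi)=R$.

\begin{lemma}\label{shadow}
The relation $\prec$ is a correspondence between $S$ and $\partial X$. If
$x\prec\xi$, then $\rho(\xi,y)\le\rho(x,y)$ for all $y\in\hat X$. In particular,
$\rho(\xi,\eta)\le\rho(x,y)$ whenever $x\prec\xi$ and $y\prec\eta$.
\end{lemma}

\begin{proof}
Given $x\in S$, extend a segment $[o,x]$ to a ray. Any limit point $\xi\in\partial X$
of this ray has $(x|\xi)=R$. Given $\xi\in\partial X$, take $z_k\in X$ with
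$z_k\to\xi$, and let $x_k\in S$ lie on a segment $[o,z_k]$. Then $(x_k|z_k)=R$, so any
limit point $x$ of $(x_k)$ has $x\prec\xi$.

For $x,y,z\in X$ the triangle inequality reads $(z|y)\ge(x|y)+(x|z)-|x|$. By
continuity it holds for $y,z\in\hat X$. Taking $z=\xi$ gives the second assertion, and
applying that assertion twice gives the third.
\end{proof}

\begin{lemma}\label{general}
The distortion of $\prec$ is at most $t+\omega_{\partial X}(t)$.
\end{lemma}

\begin{proof}
Let $x\prec\xi$ and $y\prec\eta$. By Lemma~\ref{shadow} we need only bound
$\rho(x,y)$ from above. If $d(x,y)\le R$, then $\rho(x,y)\le t$ by \eqref{sphere}.
Otherwise extend $[x,y]$ to a bi-infinite geodesic. Choose points $p_k,q_k$ on it, in
the order $p_k,x,y,q_k$, which converge to points $\xi',\eta'\in\partial X$.

The bounds $|p_k|\le R+d(p_k,x)$ and $|q_k|\le R+d(y,q_k)$ give $(p_k|q_k)\le(x|y)$.
Hence $\rho(x,y)\le\rho(\xi',\eta')$. The bound $|p_k|\ge d(p_k,x)+d(x,y)-R$ gives
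$(x|p_k)\ge d(x,y)/2>R/2$. Hence $\rho(\xi,\xi')\le\rho(x,\xi')\le t$, and likewise
$\rho(\eta,\eta')\le t$. Therefore
$\rho(x,y)\le\rho(\xi',\eta')\le\rho(\xi,\eta)+\omega_{\partial X}(t)$.
\end{proof}

Now let $(X_n,o_n)$ be Gromov product spaces converging to $(X,o)$, and let $S_n$ be
the sphere of radius $R$ about $o_n$.

\begin{lemma}\label{spheres}
There are correspondences between $S_n$ and $S$ whose distortions $\epsilon_n$ tend
to $0$.
\end{lemma}

\begin{proof}
Let $f$ be an $\epsilon$-isometry between the balls of radius $R$ with $f(o_n)=o$.
Relate $x\in S_n$ to $y\in S$ if $d(f(x),y)\le4\epsilon$. Since geodesics extend, a
point $z$ of either ball is at distance $R-|z|$ from the sphere.

If $x\in S_n$, then $|f(x)|>R-\epsilon$, so $x$ has a partner. If $y\in S$, choose $z$
with $d(f(z),y)<\epsilon$. Then $|z|>R-2\epsilon$, and a point of $S_n$ nearest to $z$
is a partner of $y$. This correspondence changes distances by at most $9\epsilon$. By
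\eqref{sphere} it changes $\rho$ by at most $9\epsilon$ as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{backward}]
Let $D_n$ be the infimum of the distortions of correspondences between $\partial X_n$
and $\partial X$. By Lemma~\ref{corr}(2) we must show that $D_n\to0$. Let $E_n(R)$ be
the distortion of $\prec$ in $X_n$. Compose the correspondences
$\partial X_n\leftrightarrow S_n\leftrightarrow S\leftrightarrow\partial X$.
Distortion is subadditive under composition, so Lemmas~\ref{general} and~\ref{spheres}
give
\begin{equation}\label{compose}
\limsup_{n\to\infty}D_n\le\limsup_{n\to\infty}E_n(R)+t+\omega_{\partial X}(t).
\end{equation}
By Lemma~\ref{general} again, $E_n(R)\le t+\sup_m\omega_{\partial X_m}(t)$. So, by
equicontinuity, the right side of \eqref{compose} tends to $0$ as $R\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{maximal}}

We keep the notation of Section~\ref{converse}. Inequality \eqref{compose} was
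obtained without equicontinuity, so it remains to bound $E_n(R)$. In a maximal space
this can be done using the modulus of the sphere, which Gromov--Hausdorff convergence
controls, in place of the modulus of the boundary.

\begin{lemma}\label{maxlemma}
If $X$ is maximal, the distortion of $\prec$ is at most $t+2\omega_S(t)$.
\end{lemma}

\begin{proof}
For $x\in X$ put $u_x(y)=2(x|y)-|x|$. The identity $2(y|z)-2(y|z)_x=u_x(y)+u_x(z)$
holds for $y,z\in X$. Passing to the boundary shows that $u_x|_{\partial X}$ is the
function representing $\rho_x$ in $\MM(\partial X)$. We identify $x$ with this
function. By maximality the closed ball of radius $R$ about $o$ is then
$B=B_R(\partial X)$. A point $x\in B$ lies in $S$ and satisfies $x\prec\xi$ exactly
when $x(\xi)=R$. We use the notation of Section~\ref{mainproof} and note that
\begin{equation}\label{onesided}
u,v\in B,\quad v\ge u-L\quad\Longrightarrow\quad d(u,v)\le L,
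\end{equation}
because $v=v^*\le(u-L)^*=u+L$.

Let $x\prec\xi$ and $y\prec\eta$. As before, we need only bound $\rho(x,y)$ from above.

\medskip

\emph{Step 1: there are $x'\prec\xi$ and $y'\prec\eta$ with
$\rho(x',y')\le\rho(\xi,\eta)+t$.}
Put $L=2R-c(\xi,\eta)\in[0,2R]$; note that $L=0$ if $\xi=\eta$. The function equal to
$R$ at $\xi$, to $R-L$ at $\eta$, and to $-R$ elsewhere is admissible. By
Lemma~\ref{dominate} it lies below some $x'\in B$, and $x'\prec\xi$.

The function equal to $R$ at $\eta$ and to $x'-L$ elsewhere is also admissible, since
\[
R+x'(\zeta)-L\le x'(\eta)+x'(\zeta)\le c(\eta,\zeta)\qquad(\zeta\ne\eta).
\]
It lies below some $y'\in B$. Then $y'\prec\eta$, and $d(x',y')\le L$ by
\eqref{onesided}. Now \eqref{sphere} gives
\[
\rho(x',y')\le e^{-c(\xi,\eta)/2}=\max\{\rho(\xi,\eta),e^{-R}\}\le\rho(\xi,\eta)+t.
\]

\emph{Step 2: $\rho(x,y)\le\rho(x',y')+2\omega_S(t)$.}
The function $\frac12(x+x')$ is admissible, so it lies below some $p\in B$. Then
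$p(\xi)=R$, so $p\in S$. Since $|x-x'|\le2R$ pointwise, we have $p\ge x-R$ and
$p\ge x'-R$. By \eqref{onesided} and \eqref{sphere}, $\rho(p,x)\le t$ and
$\rho(p,x')\le t$. In the same way there is $q\in S$ with $\rho(q,y)\le t$ and
$\rho(q,y')\le t$. Hence
\[
\rho(x,y)\le\rho(p,q)+\omega_S(t)\le\rho(x',y')+2\omega_S(t).\qedhere
\]
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{maximal}]
Transporting quadruples from $S_n$ to $S\subset\hat X$ by the correspondences of
Lemma~\ref{spheres} gives $\omega_{S_n}(t)\le\omega_{\hat X}(t+\epsilon_n)+2\epsilon_n$.
So Lemma~\ref{maxlemma}, applied to each $X_n$, yields
\[
\limsup_{n\to\infty}E_n(R)\le t+2\omega_{\hat X}(2t).
\]
The space $\hat X$ is compact, and $\rho$ is continuous on it and positive off the
diagonal. Hence $\omega_{\hat X}(2t)\to0$ as $R\to\infty$. By \eqref{compose} we get
$D_n\to0$, and Lemma~\ref{corr}(2) completes the proof.
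\end{proof}

\end{document}
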